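\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\Bun}{{\mathfrak B}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}

\title{Very ampleness bounds for generalized theta functions}
\author{Claude}
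\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the determinant line bundle $\LL$ on the moduli space of semistable bundles of rank $r$ and fixed determinant on a complex curve. We show that $\LL^k$ is very ample for $k\geq 2r(\log_2 r+4)$, including at the singular points. The bound of Esteves and Popa is $r^2+r$, and it gives an immersion only on the smooth locus. We then use an exterior power obstruction coming from matrix semi-invariants to show that, for trivial determinant, $k\geq (r-3)/2$ is necessary on every curve of genus at least two.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $X$ is a smooth projective curve of genus $g\geq2$ over $\C$, with canonical bundle $K$.

\subsection{The space $\SU_X(r,\Lambda)$}
Let $r\geq 2$, and let $\Lambda$ be a line bundle on $X$. The moduli space $\SU_X(r,\Lambda)$ of semistable bundles of rank $r$ and determinant $\Lambda$ is a projective variety whose points are the polystable bundles. Its Picard group is generated by an ample line bundle $\LL$ (see \cite{DN}). Sections of $\LL^k$ are called generalized theta functions of level $k$. Unless $g=r=2$, the singular points are exactly the polystable bundles that are not stable.

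\subsection{The determinantal perspective}\label{det}
Write $\mu=\deg\Lambda/r=d_0/r_0$ in lowest terms, with $r_0>0$.

\begin{definition}
A \emph{test bundle of level $k$} is a vector bundle $F$ of rank $kr_0$ and degree $k(r_0(g-1)-d_0)$. It is \emph{$E$-acyclic} if $H^0(E\otimes F)=H^1(E\otimes F)=0$.
\end{definition}

Test bundles of level $k$ form a smooth irreducible stack $\Bun_k$, and
$$\chi(E\otimes F)=k(r_0\deg E-d_0\rk E).$$
We use the following standard facts (see \cite{DN} and \cite[Section~3]{Pop}).
\begin{enumerate}
\item Each $F\in\Bun_k$ defines, up to a scalar, a section $\theta_F$ of $\LL^k$. It is nonzero at $E$ if and only if $F$ is $E$-acyclic.
\item Locally in a family of test bundles, $\theta_F$ can be chosen to vary holomorphically. If $E$ also varies, then $\theta_F(E)$ is, up to a unit, the determinant of a square matrix that computes the cohomology of $E\otimes F$ in the family.
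\end{enumerate}
If $E$ has slope $\mu$ and some $F\in\Bun_k$ is $E$-acyclic, the same determinant defines a divisor $\Theta_E$ on $\Bun_k$. We have $\Theta_{E\oplus E'}=\Theta_E+\Theta_{E'}$.

\subsection{Very ampleness}
\begin{definition}
Let $\nu_X(r,\Lambda)$ be the least positive integer $N$ such that $\LL^k$ is very ample for all $k\geq N$.
\end{definition}

The effective very ampleness problem asks for the size of $\nu_X(r,\Lambda)$. It is surveyed in \cite[Section~7]{Pop}. The following results are known.

\begin{itemize}
\setlength\itemsep{6pt}
\item \textbf{Rank two:} If $X$ is not hyperelliptic, then $\nu_X(2,\OO)=1$ (see \cite{BV}, \cite{vGI}).
\item \textbf{Base points:} Popa and Roth \cite{PR} show that $\LL^k$ is globally generated on $\SU_X(r,\OO)$ for $k\geq\lfloor r^2/4\rfloor$.
\item \textbf{Smooth points:} Esteves and Popa \cite{EP} show that for $k\geq r^2+r$, the sections of $\LL^k$ separate points and give an immersion on the smooth locus.
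\item \textbf{Singular points:} \'Alvarez-C\'onsul and King \cite{AK} show that determinantal sections of a suitably large level give a closed embedding.
\end{itemize}

For arbitrary rank, we know of no earlier bound that covers the singular points and is independent of the genus.

\subsection{Matrix semi-invariants}
Let $R(n,m)$ be the ring of invariants of $m$-tuples $(A_i)$ of $n\times n$ matrices under the left-right action of $\operatorname{SL}_n\times\operatorname{SL}_n$. Its part of degree $kn$ is spanned by the functions $\det(\sum T_i\otimes A_i)$, with $T_i$ of size $k\times k$. Makam \cite{Mak} proves that for $m\geq n^2$, the functions with $k<n$ do not generate $R(n,m)$. His idea is that an exterior power occurs for $k=n$, while none occurs for smaller positive $k$, so that products cannot produce it.

We transfer this idea to curves. Theta functions restrict to these determinants on a family of extensions, and an exterior power then gives a tangent vector that no theta function of low level detects. Determinants of the same shape also appear as leading terms of theta functions at a polystable bundle. We use this to detect every tangent vector at a slightly higher level.

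\subsection{Organisation and Results}
In Section~\ref{general}, we prove an auxiliary statement on general test bundles. We regard a section of $E\otimes F$ as a map $F^*\to E$.

\begin{proposition}\label{gen}
Let $E$ be any vector bundle of rank $<k$.
\begin{enumerate}
\item For each $x\in X$, there is a subspace $V_x\subset E_x$ with the following property. For general $F\in\Bun_k$, every $w\in H^0(E\otimes F)$ has $\im w(x)\subset V_x$, with equality for general $w$.
\item For general $F\in\Bun_k$, we have $h^0(E\otimes F)=\max\chi(E'\otimes F)$, where $E'$ runs over all subbundles of $E$, including $0$ and $E$.
\end{enumerate}
In particular, if $E$ is semistable of slope $\mu$, then a general $F\in\Bun_k$ is $E$-acyclic.
\end{proposition}

In Section~\ref{single}, we construct a test bundle that singles out a given stable bundle. Put $\kappa(n)=(n+1)(2\log_2n+3)$.

\begin{proposition}\label{good}
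Let $E$ be stable of slope $\mu$ and rank $n$. Let $\mathcal S$ be a finite set of stable bundles of slope $\mu$ and rank $\leq n$, none isomorphic to $E$. There is a test bundle $F=G^*$ of level at most $\kappa(n)$ such that
\begin{enumerate}
\item $\Hom(G,E)$ is spanned by a surjection $w$;
\item $\Hom(E,G\otimes K)$ is spanned by a map $w'$ that is injective on every fibre;
\item $F$ is $E'$-acyclic for all $E'\in\mathcal S$.
\end{enumerate}
\end{proposition}

In Section~\ref{upper}, we deform direct sums of these bundles to obtain our main result.

\begin{theorem}\label{main}
For every $X$, $r$ and $\Lambda$, the line bundle $\LL^k$ is very ample on $\SU_X(r,\Lambda)$ whenever $k\geq 2r(\log_2r+4)$.
\end{theorem}

This bound is smaller than $r^2+r$ for $r\geq15$. Section~\ref{lower} contains the exterior power argument.

\begin{theorem}\label{low}
Let $n\geq3$ be odd, and let $r\geq 2n$. On $\SU_X(r,\OO)$, the line bundle $\LL^k$ is not very ample for any $k<n$, and the algebra $\bigoplus_kH^0(\LL^k)$ is not generated in levels $<n$.
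\end{theorem}

Taking $n$ as large as possible, we get the growth of $\nu_X(r,\OO)$ up to a logarithmic factor.

\begin{corollary}
For every $X$, we have $(r-3)/2\leq\nu_X(r,\OO)\leq\lceil 2r(\log_2r+4)\rceil$.
\end{corollary}

\begin{remark}
We do not know whether the logarithm is necessary. It enters only through Lemma~\ref{halve}.
\end{remark}

\section{General test bundles}\label{general}
\subsection{Weights}
A vector bundle on an open substack of $\Bun_k$ has \emph{weight} $j$ if each scalar automorphism $\lambda$ of $F$ acts on its fibre at $F$ by $\lambda^j$. The next lemma is the usual obstruction to a Poincar\'e bundle (see \cite{DN}). It plays the role that the regularity lemma of \cite{IQS} plays in the degree bounds of \cite{DM}.

\begin{lemma}\label{weight}
On a nonempty open substack of $\Bun_k$, the weight of any line bundle is divisible by $k$. Hence a vector bundle of weight $1$ and rank $<k$ is zero.
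\end{lemma}

\begin{proof}
Let $F_1\in\Bun_1$. Since $\Bun_k$ is smooth, the line bundle extends to an open substack containing $F_1^{\oplus k}$. The group $\GL_k$ acts on the fibre there by a power of the determinant. For the second claim, take the top exterior power.
\end{proof}

\subsection{The image of a general section}
\begin{proof}[Proof of Proposition~\ref{gen}]
We work on the open substack where $F$ is stable and $h^0(E\otimes F)$ is minimal, and we shrink it when needed. The spaces $W=H^0(E\otimes F)$ form a vector bundle of weight $1$ that commutes with base change. Let $V_x(F)\subset E_x$ be the sum of the images of all $w(x)$ with $w\in W$.

\emph{Step 1: a general $w$ has $\im w(x)=V_x(F)$.} Let $\rho<k$ be the rank of $w(x)$ for general $F$ and $w$. The Pl\"ucker vector of $\im w(x)$ is given by forms of degree $\rho$ in $w$. Removing their common factor gives an element
$$P_F\in\textstyle\bigwedge^\rho E_x\otimes\operatorname{Sym}^jW^*,\qquad 0\leq j\leq\rho.$$
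It spans the space of solutions of least degree of the linear conditions $P(w)\wedge\im w(x)=0$, $w\in W$. So on an open substack, the lines $\C P_F$ form a line bundle of weight $-j$. Lemma~\ref{weight} gives $j=0$. Thus $\im w(x)$ is the same for all general $w$, and it equals $V_x(F)$.

\emph{Step 2: $V_x(F)$ does not depend on $F$.} Let $p\in X$, with local coordinate $\zeta$. For $\xi\in\End(F_p)$, the principal part $\xi/\zeta$ defines a first order deformation of $F$ that is trivial away from $p$. Every $w\in W$ extends to a section $w+\epsilon w_\xi$ on this deformation, where
\begin{equation}\label{res}
w_\xi\in H^0(E\otimes F(p))\quad\text{has residue}\quad \xi w(p).
\end{equation}
Now take $p\neq x$. Let $m$ be a regular function on our substack with values in $E_x^*$, such that $m(F)$ annihilates $V_x(F)$. Differentiating $m(w(x))=0$ gives
\begin{equation}\label{diff}
m(w_\xi(x))=-(\partial_\xi m)(w(x))\in F_x.
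\end{equation}
Let $\widetilde W$ be the space of sections of $E\otimes F(p)$ with residue in $V_p(F)\otimes F_p$. Fix a general $w$. By Step 1, the elements $\xi w(p)$ fill $V_p(F)\otimes F_p$, so $\widetilde W$ is spanned by $W$ and the $w_\xi$. By \eqref{diff}, the image of
$$\widetilde W\to F_x,\qquad \sigma\mapsto m(\sigma(x))$$
lies in the image of the transpose $E_x^*\to F_x$ of $w(x)$. It therefore has dimension $<k$.

The displayed map does not involve $w$, and its image is generically a bundle of weight $1$. By Lemma~\ref{weight}, it is zero. So \eqref{diff} shows that $\partial_\xi m$ annihilates $V_x(F)$. That is, the derivative of $F\mapsto V_x(F)$ along $\xi/\zeta$ vanishes.

Let $p$ run over a reduced divisor $D$ of degree $2g-1$ that misses $x$. Since $F$ is stable, $H^1(\End F\otimes\OO(D))=0$, so the classes $\xi/\zeta$ span $H^1(\End F)$. Hence $V_x(F)$ is constant. This proves (1).

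\emph{Step 3: proof of (2).} The inequality $\geq$ is clear. For the other one, we use induction on $\rk E$. If $H^1(E\otimes F)=0$ for general $F$, we take $E'=E$. Otherwise there is a nonzero $w'\in H^0(E^*\otimes F^*\otimes K)$. The residue theorem and \eqref{res} give $\langle w'(p),\xi w(p)\rangle=0$ for all $p$, $\xi$ and $w$. So the saturation $E'(F)$ of the image of $W\otimes F^*\to E$ is a proper subbundle.

Its fibre at $x$ is $V_x(F)$ for all but finitely many $x$. Applying (1) at countably many points, we see that $E'(F)$ is one fixed subbundle $E'$ for very general $F$. The general values of $h^0(E\otimes F)$ and $h^0(E'\otimes F)$ are then equal, and induction applies to $E'$.
\end{proof}

\begin{corollary}\label{onto}
Suppose $\rk E<k$, and $\chi(E'\otimes F)<\chi(E\otimes F)$ for all subbundles $E'\neq E$ and $F\in\Bun_k$. Let $x\in X$. Then for general $F$, a general map $F^*\to E$ is surjective at $x$.
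\end{corollary}

\begin{proof}
If $V_x\neq E_x$, then all these maps land in a fixed subsheaf $E^-\subset E$ of colength one. Proposition~\ref{gen}(2) gives $h^0(E^-\otimes F)<\chi(E\otimes F)$, a contradiction.
\end{proof}

\section{Test bundles with a single section}\label{single}
In this section, $E$ is stable of slope $\mu$ and rank $n$. We fix a point $p\in X$ with local coordinate $\zeta$.

\subsection{Transfer matrices}
Let $F^+$ be a bundle with the rank of a test bundle of level $k$, and with degree larger by one. A covector $a\in(F_p^+)^*$ gives an evaluation map $\ev_a:H^0(E\otimes F^+)\to E_p$. If $\ev_a$ is bijective and $b$ is another covector, we call $\ev_b\ev_a^{-1}$ a \emph{transfer matrix of level $k$}. Let $\TT_k\subset\End(E_p)$ be the Euclidean closure of the set of these matrices.

\begin{lemma}\label{transfer}
The sets $\TT_k$ have the following properties.
\begin{enumerate}
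\item If $A\in\TT_k$ and $\alpha,\lambda\in\C$, then $\alpha A+\lambda\in\TT_k$. If $A$ is invertible, then $A^{-1}\in\TT_k$.
\item $\TT_l\TT_k\subset\TT_{k+l}$.
\item For all $u,u'\in E_p$ with $u\neq0$, there is an $A\in\TT_{n+1}$ with $Au=u'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity, it suffices to prove (1) and (2) for transfer matrices. For (1), replace $b$ by $\alpha b+\lambda a$, or exchange $a$ and $b$. For (2), given $(F_i^+,a_i,b_i)$ for $i=1,2$, let $F^+$ be the kernel of $(b_1,-a_2):F_1^+\oplus F_2^+\to\C_p$. With the covectors induced by $a_1$ and $b_2$, its transfer matrix is the product of the two given ones.

For (3), choose a local frame $e_1,\dots,e_n$ of $E$ with $e_1(p)=u$. Let $E^u\supset E$ be obtained by adjoining $\zeta^{-1}e_1$. A subbundle of $E^u$ meets $E$ in colength at most one, so the stability of $E$ shows that Corollary~\ref{onto} applies to $E^u$. Hence there are an $E$-acyclic $F\in\Bun_{n+1}$ and a section of $E^u\otimes F$ of the local form
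$$\sigma=\zeta^{-1}e_1\otimes f_1+e_2\otimes f_2+\dots+e_n\otimes f_n,$$
with $f_1(p),\dots,f_n(p)$ independent. Obtain $F^+$ from $F$ by adjoining $\zeta^{-1}f_1$, and let $a:F^+\to F^+/F\cong\C$ send $\zeta^{-1}f_1$ to $1$. Then $\ev_a$ is bijective because $F$ is $E$-acyclic. We have $\sigma\in H^0(E\otimes F^+)$ and $\ev_a\sigma=u$. Since $\zeta^{-1}f_1,f_2,\dots,f_n$ are independent in $F_p^+$, some $b$ has $\ev_b\sigma=u'$.
\end{proof}

\subsection{Halving the rank}
Let $\lambda$ be an eigenvalue of $A\in\TT_k$, with spectral projection $P_\lambda$ and largest Jordan block of size $j$. By Lemma~\ref{transfer}(1), the set $\TT_k$ contains the nonzero matrix
$$A_{[\lambda]}=\lim_{t\to\lambda}(t-\lambda)^j(t-A)^{-1}=(A-\lambda)^{j-1}P_\lambda.$$
Its rank is at most $(\rk P_\lambda)/j$, and it is idempotent if $j=1$. The following descent in rank resembles those used by Pappacena \cite{Pap} and Shitov \cite{Shi} to bound lengths of matrix algebras.

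\begin{lemma}\label{halve}
There is a test bundle $F$ with $h^0(E\otimes F)=1$ whose level lies between $n+1$ and $(n+1)(2\log_2n+1)$.
\end{lemma}

\begin{proof}
Let $R\in\TT_k$ have rank $\rho>0$. Each of the following moves produces a nonzero element of $\TT_{k+n+1}$.

(a) Choose $u'$ with $u=Ru'\neq0$, and $A\in\TT_{n+1}$ with $Au=u'$. Then $1$ is an eigenvalue of $RA$, of multiplicity at most $\rho$. So $(RA)_{[1]}$ is either an idempotent of rank $\leq\rho$, or it has rank $\leq\rho/2$.

(b) Suppose that $R$ is idempotent and $\rho\geq2$. Choose independent $u,u'\in\im R$, and $A\in\TT_{n+1}$ with $Au=u'$. After adding a scalar to $A$, the restriction of $RA$ to $\im R$ is invertible and not scalar. So $\im R$ is the sum of the generalized eigenspaces of $RA$ for nonzero eigenvalues. On it, $RA$ has two distinct eigenvalues or a Jordan block of size $\geq2$. In both cases, some $(RA)_{[\lambda]}$ has rank $\leq\rho/2$.

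Start with the identity in $\TT_{n+1}$. Apply (b) to idempotents and (a) to other matrices, until an idempotent of rank one is reached. There are at most $\log_2n$ moves that halve the rank, and every other move directly follows one of these. So we stop at a level $k\leq(n+1)(2\log_2n+1)$.

A transfer matrix $\ev_b\ev_a^{-1}$ close to this idempotent has a simple eigenvalue $\lambda$. By perturbing $b$, we may assume that $b$ is not a multiple of $a$. The kernel $F$ of $b-\lambda a:F^+\to\C_p$ is a test bundle, and $H^0(E\otimes F)=\ker(\ev_b-\lambda\ev_a)$ is a line.
\end{proof}

\subsection{Making the section nondegenerate}
For a bundle $G$ and a smooth $(0,1)$-form $\beta$ with values in $\End G$, let $G_\beta$ be the same smooth bundle with holomorphic structure $\db+\beta$. On a curve there is no integrability condition.

\begin{proof}[Proof of Proposition~\ref{good}]
Take $F=G^*$ from Lemma~\ref{halve}. By Serre duality, $\Hom(G,E)=\C w$ and $\Hom(E,G\otimes K)=\C w'$. Replacing $(E,F,\mu)$ by $(E^*,F^*\otimes K,-\mu)$ exchanges the roles of $w$ and $w'$.

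\emph{Step 1: full rank at a general point.} Let $E_0$ be the saturation of $\im w$, and suppose $E_0\neq E$. By stability, Corollary~\ref{onto} applies to $E/E_0$. So there are an $E$-acyclic $G_1^*\in\Bun_{n+1}$ and a generically surjective map $G_1\to E/E_0$. Pulling back $E$ along it gives a class in $\Ext^1(G_1,E_0)$. This class lifts to $\Ext^1(G_1,G)$, because $G\to E_0$ has torsion cokernel. We get an extension
$$0\to G\to\widetilde G\to G_1\to0$$
and a generically surjective map $\widetilde G\to E$. Since $G_1^*$ is $E$-acyclic, $\Hom(\widetilde G,E)$ is still a line. Replace $G$ by $\widetilde G$.

The dual construction makes $w'$ generically injective. It replaces $G$ by a bundle that surjects onto $G$, so $w$ stays generically surjective. The level is now at most $\kappa(n)$.

\emph{Step 2: full rank everywhere.} Around each point where $w$ is not surjective, choose a small disc and trivialize $G$ and $E$ on it. Since $\rk G>n$, the matrices that are not surjective have codimension $\geq2$. So for a general small constant matrix $c$, the map $w+c$ is surjective on the whole disc. On an annulus at the boundary, $w$ has a holomorphic right inverse $w^+$, and $w+c=w(1+w^+c)$. Regluing $G$ by $1+w^+c$ gives a small deformation of $G$ that surjects onto $E$.

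By semicontinuity, both Hom spaces remain lines, so $w$ and $w'$ vary continuously. Now apply the dual construction. Surjectivity is an open condition, so we obtain (1) and (2).

\emph{Step 3: acyclicity.} We work in a versal deformation of $F$. Up to a nonzero scalar, the differential at $F$ of a local equation of $\Theta_E$ is $\beta\mapsto\int_X\tr(w\beta w')$. This is nonzero, so $\Theta_E$ is smooth near $F$. Properties (1) and (2) hold at all nearby points of $\Theta_E$. It remains to show that for $E'\in\mathcal S$, the divisor $\Theta_{E'}$ does not contain the germ of $\Theta_E$. Note that $\Theta_{E'}$ is a divisor by Proposition~\ref{gen}.

Suppose that it does. After moving $F$ along $\Theta_E$, the two divisors have the same support near $F$. Let $u:G\to E'$ be nonzero. If $\beta$ takes values in $\mathcal Hom(G,\ker u)$, then $u$ is holomorphic on every $G_{\epsilon\beta}$. So $\beta$ is tangent to $\Theta_E$, which means that $\int_X\tr(w\beta w')=0$. As $\beta$ is arbitrary, $w'w$ vanishes on $\ker u$, and hence so does $w$.

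Thus $\im u$ surjects onto $E$. Since $\rk E'\leq n$, we get $E\cong\im u\subset E'$. This is impossible for non-isomorphic stable bundles of the same slope.
\end{proof}

\section{Upper bounds for $\nu_X(r,\Lambda)$}\label{upper}
Fix $k\geq2r(\log_2r+4)$. By Proposition~\ref{gen}, $\LL^k$ is globally generated. We have $\kappa(n)\leq n(2\log_2n+6)$ for all positive integers $n$. Therefore
\begin{equation}\label{budget}
\kappa(n_1)+\dots+\kappa(n_l)+r+1\leq k\qquad\text{whenever}\quad n_1+\dots+n_l\leq r.
\end{equation}

\subsection{Separating points}
\begin{lemma}\label{points}
The sections of $\LL^k$ separate the points of $\SU_X(r,\Lambda)$.
\end{lemma}

\begin{proof}
Write two distinct polystable bundles as $E_0\oplus E$ and $E_0\oplus E'$, where $E$ and $E'$ have no stable summand in common. If they have the same image under $|\LL^k|$, then $\Theta_{E_0\oplus E}=\Theta_{E_0\oplus E'}$ on $\Bun_k$, and so $\Theta_E=\Theta_{E'}$.

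We may assume that a stable summand of $E\oplus E'$ of largest rank lies in $E$. Proposition~\ref{good} gives a test bundle that is $E'$-acyclic but not $E$-acyclic. By \eqref{budget}, we can bring its level to $k$ by adding a general test bundle of level $>r$. The sum lies in $\Theta_E$ but not in $\Theta_{E'}$, a contradiction.
\end{proof}

\subsection{Tangent vectors}
Let $E=\bigoplus_{i=1}^sE_i\otimes\C^{m_i}$ be a point of $\SU_X(r,\Lambda)$, with the $E_i$ stable and pairwise non-isomorphic. We order them so that
$$\rk E_1\geq\dots\geq\rk E_s.$$
Choose bases of the spaces $\Ext^1(E_i,E_j)$, represented by $(0,1)$-forms $\omega_e$ that are harmonic for Hermite--Einstein metrics. We regard $e$ as an arrow from $i$ to $j$ in a quiver. An element of $Z=H^1(\End E)$ is a sum $z=\sum\omega_e\otimes z_e$, where $z_e$ is an $m_j\times m_i$ matrix. For a path $\pi=e_l\cdots e_1$, put $z_\pi=z_{e_l}\cdots z_{e_1}$. Closed paths always have a chosen starting point.

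Let $H=\prod\GL_{m_i}$, and let $Z_0\subset Z$ be the traceless part. The family $E_z$, $z\in Z_0$, identifies the formal neighbourhood of $E$ in $\SU_X(r,\Lambda)$ with that of $0$ in $Z_0/\!/H$. This follows from Luna's slice theorem (see \cite{Las}) and the uniqueness of equivariant miniversal deformations \cite{Rim}. The ring $\C[Z]^H$ surjects onto $\C[Z_0]^H$, and it is generated by the functions $\tr z_\pi$ for closed paths $\pi$ (see \cite{LP}).

Fix a nonzero Zariski tangent vector at $E$. It gives a nonzero derivation $\delta:\C[Z]^H\to\C$ at the origin. Since $\C[Z]^H$ is finitely generated, $\delta$ vanishes in all degrees greater than some $J$. So it extends to invariant power series.

For a closed path $\pi$, let $v(\pi)_i$ be the number of its arrows that end at $i$. Let $v$ be the lexicographically largest $v(\pi)$ with $\delta(\tr z_\pi)\neq0$, and put $\ell=\sum v_i$. Define
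$$P(y)=\sum_{v(\pi)=v}\delta(\tr z_\pi)\,\tr y_\pi,\qquad y\in Z.$$
Up to a scalar, this is a multihomogeneous part of $\delta\det(I+\sum y_e\otimes z_e)$.

\begin{lemma}\label{nonzero}
The polynomial $P$ is not zero.
\end{lemma}

\begin{proof}
The traces have integer coefficients. So if $\overline P$ is obtained by conjugating the coefficients of $P$, then $\delta(\overline P)=\sum_{v(\pi)=v}|\delta(\tr z_\pi)|^2>0$.
\end{proof}

\subsection{A test bundle adapted to $E$}
Suppose that $G^*\in\Bun_k$, that $w:G\to E$ is surjective, and that $w':E\to G\otimes K$ is injective on every fibre. Denote their components by $w_{i,a}:G\to E_i$ and $w'_{i,a}:E_i\to G\otimes K$, for $1\leq a\leq m_i$. Define $y\in Z$ by
\begin{equation}\label{y}
(y_e)_{ba}=\int_X\tr(\omega_e\,w_{i,a}\,w'_{j,b})\qquad\text{for } e:i\to j.
\end{equation}
This depends only on $t=ww'\in H^0(\End E\otimes K)$. By Serre duality, $t\mapsto y$ is a linear isomorphism.

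For $0\leq i\leq s$, let $B_i$ be the space of $(0,1)$-forms $\beta$ with values in $\End G$ such that
$$w_{j,a}\beta=0\quad\text{and}\quad\beta w'_{j,a}=0\qquad\text{for all } j\leq i\text{ and all }a.$$
Then $B_0\supset\dots\supset B_s$. For $\beta\in B_i$ with $i\geq1$, the maps $w_{i,a}$ and $w'_{i,a}$ remain holomorphic on $G_\beta$, so $\dim\Hom(G_\beta,E_i)\geq m_i$. We call $\beta\in B_i$ \emph{$i$-regular} if equality holds.

\begin{lemma}\label{adapted}
We can choose $(G,w,w')$ such that $P(y)\neq0$, and such that $B_i$ contains an $i$-regular element $\beta_i$ for each $1\leq i\leq s$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{good} to $E_i$ and $\mathcal S=\{E_{i+1},\dots,E_s\}$, and call the resulting bundle $G_i$. By \eqref{budget}, there is a test bundle $G_\infty^*$ of level $>r$ such that the dual of
$$G=\bigoplus_i\,(G_i\otimes\C^{m_i})\oplus G_\infty$$
has level $k$. Let $w_0$ and $w'$ be the direct sums of the given maps, and put $t_0=w_0w'$.

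Fix $i$. Keep the summands with index $j\leq i$, and give the sum of all other summands a general holomorphic structure. This changes $\db$ by an element of $B_i$. The new summand has no maps to $E_i$ by Proposition~\ref{gen}, and the $G_j$ with $j<i$ have none by construction. So this element is $i$-regular.

Next we move $t_0$. Choose a smooth left inverse $\lambda:G\otimes K\to E$ of $w'$. For $t\in H^0(\End E\otimes K)$ near $t_0$, define a smooth surjection
$$w_t=w_0+(t-t_0)\lambda,$$
where we identify maps $G\to E$ with maps $G\otimes K\to E\otimes K$. Then $w_tw'=t$. Let $w_t^+$ be a smooth right inverse of $w_t$ that depends continuously on $t$, and put $\alpha_t=w_t^+\db(w_t)$. We have
$$w_t\alpha_t=\db(w_t),\qquad \alpha_tw'=w_t^+\db(t)=0.$$
So $w_t$ and $w'$ are holomorphic on $G_{\alpha_t}$.

Compose the $i$-regular element found above with the orthogonal projection onto the common kernel of the $(w_t)_{j,a}$, $j\leq i$. The result lies in the space $B_i$ of $(G_{\alpha_t},w_t,w')$. By semicontinuity, it is $i$-regular for $t$ near $t_0$. By Lemma~\ref{nonzero}, some such $t$ has $P(y)\neq0$.
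\end{proof}

Fix these choices. For a $(0,1)$-form $\eta$ with values in $\mathcal Hom(G,E_i)$, write $\langle w'_{i,b},\eta\rangle=\int_X\tr(\eta w'_{i,b})$. There are forms $\gamma_i\in B_{i-1}$ such that
\begin{equation}\label{gamma}
\big(\langle w'_{i,b},-w_{i,a}\gamma_i\rangle\big)_{b,a}=I_{m_i}.
\end{equation}
Indeed, take $\gamma_i=w^+\psi\lambda$, where $w^+$ and $\lambda$ are smooth one-sided inverses of $w$ and $w'$, and $\psi$ is a suitable $(0,1)$-form with values in $\End(E_i\otimes\C^{m_i})\otimes K$. From now on, $\beta$ lies in the finite dimensional space $B$ spanned by the $\beta_i$ and the $\gamma_i$.

The $i$-regular elements are dense in $B\cap B_i$. This is because, on each affine complex line in $B_i$ through $\beta_i$, the other elements form a discrete set.

\subsection{The leading pole}
The cohomology of $\mathcal Hom(G_\beta,E_z)$ is computed by the operator $\db+V$, where $Vu=zu-u\beta$. Let $\iota$ be the inclusion of $\ker\db$, let $q$ be the projection to $\operatorname{coker}\db$, and let $\Gamma$ be the Green's operator, all on the usual Sobolev spaces. For small $\beta$ and $z$, taking a Schur complement shows that the same cohomology is computed by the square matrix
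$$M(\beta,z)=qV(1+\Gamma V)^{-1}\iota=q(V-V\Gamma V+\cdots)\iota.$$
The operators $\iota$, $q$, $\Gamma$ and $u\mapsto u\beta$ respect the decomposition of $E$, and they act trivially on the factors $\C^{m_i}$. Hence
\begin{equation}\label{M}
M(\beta,z)=\bigoplus_iM_i(\beta)\otimes I_{m_i}+\sum_\pi M_\pi(\beta)\otimes z_\pi,
\end{equation}
where $\pi$ runs over paths of positive length. All coefficients are holomorphic near $\beta=0$. The matrix $M_i(\beta)$ computes the cohomology of $\mathcal Hom(G_\beta,E_i)$, and $M_e(0)=q\omega_e\iota$ for an arrow $e$. Put
$$\Pi_i=\sum_aw_{i,a}\langle w'_{i,a},\,\cdot\,\rangle:\Ext^1(G,E_i)\to\Hom(G,E_i).$$

\begin{lemma}\label{poles}
For each small $\epsilon>0$, there are $\beta\in B$ with $\|\beta\|<\epsilon$ and $c_1,\dots,c_s\in\C$ such that, for all $i$, the matrix $M_i(\beta)$ is invertible and
$$\|c_iM_i(\beta)^{-1}-\Pi_i\|<\epsilon,\qquad 0<|c_i|<\epsilon\,|c_{i+1}\cdots c_s|^J.$$
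\end{lemma}

\begin{proof}
Let $\beta\in B\cap B_i$ be small and $i$-regular. The operator $u\mapsto u\beta$ kills the $w_{i,a}$, and its image pairs to zero with the $w'_{i,b}$. So these span the kernel and the left kernel of $M_i(\beta)$. For the same reason, the series for $M$ and \eqref{gamma} give
$$\big(\langle w'_{i,b},M_i(\beta+c\gamma_i)w_{i,a}\rangle\big)_{b,a}=cI_{m_i}+O(c^2).$$
It follows that $cM_i(\beta+c\gamma_i)^{-1}\to\Pi_i$ as $c\to0$.

We now descend from $i=s$ to $i=1$, starting with $\beta=0$. Suppose that $\beta\in B\cap B_i$ has norm $<\epsilon$ and satisfies the required conditions for all indices $j>i$. These conditions are open in $\beta$, so we may assume that $\beta$ is $i$-regular. For sufficiently small $c_i\neq0$, the element $\beta+c_i\gamma_i\in B\cap B_{i-1}$ satisfies the conditions for all $j\geq i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
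A morphism from a projective variety is a closed embedding if it is injective on points and on Zariski tangent spaces. By Lemma~\ref{points}, it remains to show that the morphism given by $|\LL^k|$ does not kill $\delta$.

Suppose that it does, and trivialize $\LL$ near $E$. Then there is a constant $C$ with $\delta\theta=C\,\theta(E)$ for all $\theta\in H^0(\LL^k)$. By Section~\ref{det}, the function $\det M(\beta,z)$ differs from $\theta_{G_\beta^*}(E_z)$ by a holomorphic unit on a neighbourhood of $0$ in $B\times Z_0$. Hence
$$h(\beta)=\delta\log\det M(\beta,\cdot)$$
is bounded on the set of small $\beta$ with $\det M(\beta,0)\neq0$.

Expanding the logarithm with \eqref{M}, we get the finite sum
$$h(\beta)=\sum_{l\geq1}\frac{(-1)^{l-1}}{l}\sum_{\pi_1,\dots,\pi_l}\delta(\tr z_\pi)\,\tr\big(M_{i_l}^{-1}M_{\pi_l}\cdots M_{i_1}^{-1}M_{\pi_1}\big).$$
Here $\pi=\pi_l\cdots\pi_1$ is a closed path of length at most $J$, and $\pi_j$ ends at $i_j$. Consider a term with $\delta(\tr z_\pi)\neq0$, and let $v'_i$ be the number of its factors $M_i^{-1}$. Then $v'_i\leq v(\pi)_i$ for all $i$. So $v'\leq v$ lexicographically. Equality holds exactly when $v(\pi)=v$ and every $\pi_j$ is an arrow.

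Choose $\beta$ and $c_1,\dots,c_s$ as in Lemma~\ref{poles}, and multiply by $c^v=\prod c_i^{v_i}$. If $v'<v$ and they first differ at $i$, then
$$|c^{v-v'}|\leq|c_i|\,|c_{i+1}\cdots c_s|^{-J}<\epsilon,$$
so the term contributes $O(\epsilon)$. In the remaining terms, $c_iM_i^{-1}\to\Pi_i$ and $M_e\to q\omega_e\iota$ as $\epsilon\to0$. By \eqref{y}, we obtain
$$c^v\,h(\beta)\longrightarrow\frac{(-1)^{\ell-1}}{\ell}P(y)\neq0.$$
Since $c^v\to0$, the function $h$ is unbounded near $0$. This is a contradiction.
\end{proof}

\section{Lower bounds for $\nu_X(r,\OO)$}\label{lower}
In this section, $\Lambda=\OO$. A test bundle of level $k$ then has rank $k$ and degree $k(g-1)$.

\subsection{From theta functions to matrix semi-invariants}
We restrict theta functions to a space of extensions. Related constructions appear in \cite{Ber} and \cite{KS}.

Fix a line bundle $N$ of degree $1$. Since $h^1(N^{-2})=g+1$, we can choose independent classes $\eta_0,\eta_1,\eta_2\in H^1(N^{-2})$. Call $F\in\Bun_k$ \emph{admissible} if
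$$H^0(F)=H^0(F\otimes N^{-1})=H^1(F\otimes N)=0.$$
This is an open condition, and sums of general line bundles satisfy it. For admissible $F$, cup product with $\eta_i$ is a map $H^0(F\otimes N)\to H^1(F\otimes N^{-1})$. In chosen bases, it is a $k\times k$ matrix $T_i$.

\begin{lemma}\label{dense}
The triples $(T_0,T_1,T_2)$ obtained in this way are Zariski dense in $\Mat_{k,k}^3$.
\end{lemma}

\begin{proof}
The bases give maps $N^{-1}\otimes\C^k\to F\to K\otimes N\otimes\C^k$. Their composite is a matrix $T$ with entries in $H^0(K\otimes N^2)$, and $T_i$ is the Serre pairing of $T$ with $\eta_i$. It suffices to obtain a nonempty Euclidean open set of matrices $T$.

For an admissible line bundle $F_1$, we have $T=ab$ with $a\in H^0(F_1\otimes N)$ and $b\in H^0(F_1^{-1}\otimes K\otimes N)$. The divisor of $ab$ determines $F_1$ up to finitely many choices. So these divisors are dense in the $g$-dimensional system $|K\otimes N^2|$. This system has no base points, so we can choose $F_1$ such that $a$ and $b$ have no common zero.

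The bundle $F_1^{\oplus k}$ is then obtained by gluing $K\otimes N\otimes\C^k$, on small discs around the zeros of $a$, to $N^{-1}\otimes\C^k$ outside smaller discs. The gluing matrix is $abI_k$. Gluing by a nearby matrix $T$ instead gives an admissible bundle $F$, together with maps as above whose composite is $T$.
\end{proof}

Let $r\geq2n$. For $A,A'\in\Mat_{n,n}$, consider the extension
$$0\to N^{-1}\otimes\C^n\to E(A,A')\to N\otimes\C^n\to0$$
with class $\eta_0\otimes I+\eta_1\otimes A+\eta_2\otimes A'$. For admissible $F$, the cohomology of $E(A,A')\otimes F$ is computed by the connecting map, whose determinant is
$$f_T(A,A')=\det(T_0\otimes I+T_1\otimes A+T_2\otimes A').$$
By Lemma~\ref{dense} with $k=1$, each $E(A,A')$ has an acyclic test bundle, so it is semistable. We get a morphism
$$\Phi:\Mat_{n,n}^2\to\SU_X(r,\OO),\qquad(A,A')\mapsto E(A,A')\oplus\OO^{r-2n},$$
which is invariant under simultaneous conjugation. Trivialize $\Phi^*\LL$. Units on an affine space are constant, so $\Phi^*\theta_F$ is a nonzero constant multiple of $f_T$.

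By strange duality (see \cite{MO}, and \cite{Bel} for general curves), the sections $\theta_F$ span $H^0(\LL^k)$. The same is then true when $F$ is restricted to a dense open subset of $\Bun_k$. Together with Lemma~\ref{dense}, this proves the following.

\begin{lemma}\label{span}
The space $\Phi^*H^0(\LL^k)$ is the span of the functions $f_T$ with $T\in\Mat_{k,k}^3$.
\end{lemma}

These are the elements of $R(n,3)$ of degree $kn$, with the first matrix set equal to $I$.

\subsection{The exterior power obstruction}
The exterior power in \cite{Mak} alternates $n^2$ different matrices, and we have only three. So we alternate the eigenvalues of one matrix instead. The resulting functional is modelled on the word $yxyx^2\cdots yx^{n-1}$ that underlies Kuzmin's lower bound in the Nagata--Higman theorem \cite{Kuz}.

\begin{proof}[Proof of Theorem~\ref{low}]
Let $f$ be a conjugation invariant polynomial on $\Mat_{n,n}^2$. Take $A=\operatorname{diag}(x_1,\dots,x_n)$. Let $A'$ have entries $y_i$ in the positions $(i,i+1)$, with indices modulo $n$, and zeros elsewhere. By invariance under diagonal matrices,
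$$f(A,A')=f^{(0)}(x)+f^{(1)}(x)\,y_1\cdots y_n+f^{(2)}(x)\,(y_1\cdots y_n)^2+\cdots.$$
The polynomial $f^{(0)}$ is symmetric. Define
$$\delta(f)=\left.\frac{\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)f^{(1)}(x_{\sigma(1)},\dots,x_{\sigma(n)})}{\prod_{i<j}(x_i-x_j)}\right|_{x=0}.$$
Since $(f_1f_2)^{(1)}=f_1^{(0)}f_2^{(1)}+f_1^{(1)}f_2^{(0)}$, the functional $\delta$ is a derivation at the origin.

As $n$ is odd, expanding the block determinant gives
$$f_T^{(1)}(x)=\tr\prod_{i=1}^n\big(\operatorname{adj}(T_0+x_iT_1)\,T_2\big).$$
This has degree $<k$ in each $x_i$. So its alternating part lies in the $n$-th exterior power of the $k$-dimensional space of polynomials of degree $<k$. Hence $\delta(f_T)=0$ for $k<n$.

For $k=n$, take $T_0=I$, take $T_1=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with distinct nonzero entries, and let $T_2$ be the cyclic shift. The polynomials $q_j(x)=\prod_{l\neq j}(1+\lambda_lx)$ form a basis of the polynomials of degree $<n$, and
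$$f_T^{(1)}(x)=\sum_{j=1}^n\prod_{i=1}^nq_{i+j}(x_i).$$
Cyclic shifts are even permutations, so the alternating sum equals $n\det(q_j(x_i))$. This is a nonzero constant multiple of $\prod_{i<j}(x_i-x_j)$. Thus $\delta(f_T)\neq0$.

By Lemma~\ref{span}, the derivation $\delta\circ\Phi^*$ vanishes on $H^0(\LL^k)$ for all $k<n$, but not on some $\theta\in H^0(\LL^n)$. So $\theta$ is not generated by sections of lower level.

Finally, $\delta\circ\Phi^*$ defines a tangent vector at $\Phi(0,0)$. By Lemma~\ref{span}, some $\theta_1\in H^0(\LL)$ is nonzero at this point. The tangent vector is nonzero, because it does not kill $\theta/\theta_1^n$. For $k<n$, it kills $\theta'/\theta_1^k$ for every $\theta'\in H^0(\LL^k)$. Hence $\LL^k$ is not very ample.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} L.~\'Alvarez-C\'onsul and A.~King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. 168 (2007).
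\bibitem{Bel} P.~Belkale, \emph{The strange duality conjecture for generic curves}, J. Amer. Math. Soc. 21 (2008).
\bibitem{Ber} A.~Bertram, \emph{Moduli of rank-2 vector bundles, theta divisors, and the geometry of curves in projective space}, J. Differential Geom. 35 (1992).
\bibitem{BV} S.~Brivio and A.~Verra, \emph{The theta divisor of $SU_C(2,2d)^s$ is very ample if $C$ is not hyperelliptic}, Duke Math. J. 82 (1996).
\bibitem{DM} H.~Derksen and V.~Makam, \emph{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. 310 (2017).
\bibitem{DN} J.-M.~Dr\'ezet and M.~S.~Narasimhan, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. 97 (1989).
\bibitem{EP} E.~Esteves and M.~Popa, \emph{Effective very ampleness for generalized theta divisors}, Duke Math. J. 123 (2004).
\bibitem{vGI} B.~van Geemen and E.~Izadi, \emph{The tangent space to the moduli space of vector bundles on a curve and the singular locus of the theta divisor of the Jacobian}, J. Algebraic Geom. 10 (2001).
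\bibitem{IQS} G.~Ivanyos, Y.~Qiao and K.~V.~Subrahmanyam, \emph{Non-commutative Edmonds' problem and matrix semi-invariants}, Comput. Complexity 26 (2017).
\bibitem{KS} A.~King and A.~Schofield, \emph{Rationality of moduli of vector bundles on curves}, Indag. Math. 10 (1999).
\bibitem{Kuz} E.~N.~Kuzmin, \emph{On the Nagata--Higman theorem}, in: Mathematical Structures, Computational Mathematics, Mathematical Modeling, Sofia, 1975.
\bibitem{Las} Y.~Laszlo, \emph{Local structure of the moduli space of vector bundles over curves}, Comment. Math. Helv. 71 (1996).
\bibitem{LP} L.~Le Bruyn and C.~Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990).
\bibitem{Mak} V.~Makam, \emph{Hilbert series and degree bounds for matrix (semi-)invariants}, J. Algebra 454 (2016).
\bibitem{MO} A.~Marian and D.~Oprea, \emph{The level-rank duality for non-abelian theta functions}, Invent. Math. 168 (2007).
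\bibitem{Pap} C.~Pappacena, \emph{An upper bound for the length of a finite-dimensional algebra}, J. Algebra 197 (1997).
\bibitem{Pop} M.~Popa, \emph{Generalized theta linear series on moduli spaces of vector bundles on curves}, arXiv:0712.3192.
\bibitem{PR} M.~Popa and M.~Roth, \emph{Stable maps and Quot schemes}, Invent. Math. 152 (2003).
\bibitem{Rim} D.~S.~Rim, \emph{Equivariant $G$-structure on versal deformations}, Trans. Amer. Math. Soc. 257 (1980).
\bibitem{Shi} Y.~Shitov, \emph{An improved bound for the lengths of matrix algebras}, Algebra Number Theory 13 (2019).
\end{thebibliography}

\end{document}
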